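\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\lev}[1]{\lambda^{(#1)}}

\begin{document}

\title[A short proof of the law of fractional logarithm]{A short proof of the law of fractional logarithm for the GUE minor process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\lev{N}$ for the top eigenvalue of the $N\times N$ corner of an infinite GUE matrix, in the Tracy--Widom scaling. We give a short proof that, almost surely,
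\[
\limsup_{N\to\infty}\frac{\lev{N}}{(\log N)^{2/3}}=\Bigl(\frac14\Bigr)^{2/3}
\quad\text{and}\quad
\liminf_{N\to\infty}\frac{\lev{N}}{(\log N)^{1/3}}=-4^{1/3}.
\]
The first limit, and the second up to constants, are due to Paquette and Zeitouni. The constant in the second is due to Baslingker, Basu, Bhattacharjee and Krishnapur. The hardest step of the known proofs is the decorrelation of distant minors. We obtain it from one Schur complement and a change of variance in a few Gaussian rows.
\end{abstract}

\maketitle

\section{Introduction}

For a random walk $S_n$ whose i.i.d.\ steps have mean $0$ and variance $1$, the law of the iterated logarithm \cite{HW} says that the largest excursions of $S_n/\sqrt n$ have size $\sqrt{2\log\log n}$. Kalai \cite{Kalai} asked what replaces this law when the sums are replaced by the top eigenvalues of a growing random matrix. For the Gaussian unitary ensemble (GUE), the answer is the law of fractional logarithm of Paquette and Zeitouni \cite{PZ}. The purpose of this paper is to prove it by a short argument.

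Let $(h_{ij})_{i,j\ge1}$ be a Hermitian array of centered Gaussian variables, independent for $i\ge j$, such that
\begin{enumerate}
\item $h_{ii}$ is real, with variance $1$;
\item for $i>j$, $h_{ij}$ is standard complex, meaning that its real and imaginary parts are independent with variance $1/2$.
\end{enumerate}
The matrices $H_N=(h_{ij})_{i,j\le N}$ form the GUE minor process. Denote the largest eigenvalue of $H_N$ by $\Lambda_N$, and put
\[
\lev{N}=N^{1/6}\bigl(\Lambda_N-2\sqrt N\bigr).
\]
The matrices in \cite{PZ} are $H_N/\sqrt2$, and $\lev{N}$ is the same variable as there. Its law converges to the Tracy--Widom distribution \cite{TW}. The upper envelope of the sequence is as follows.

\begin{theorem}[\cite{PZ}]\label{thm:upper}
Almost surely,
\[
\limsup_{N\to\infty}\frac{\lev{N}}{(\log N)^{2/3}}=\Bigl(\frac14\Bigr)^{2/3}.
\]
\end{theorem}

The lower envelope involves a different power of the logarithm.

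\begin{theorem}[\cite{PZ,BBBK}]\label{thm:lower}
For some constants $c_1,c_2>0$, almost surely,
\[
-c_1\le\liminf_{N\to\infty}\frac{\lev{N}}{(\log N)^{1/3}}\le-c_2 .
\]
Moreover, one may take $c_1=c_2=4^{1/3}$.
\end{theorem}

The last assertion was conjectured in \cite{PZ} and proved by Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK}.

We keep the scheme of \cite{PZ}, which has three ingredients. First, one needs the tails of a single $\lev{N}$. Second, $\lev{n}$ should have little influence on $\lev{N}$ when $N-n\gg n^{2/3}$. Third, the two should be close when $N-n\ll n^{2/3}$. There are then about $N^{1/3}$ independent trials up to level $N$, and the envelopes lie where the tail probabilities equal $N^{-1/3}$.

The second ingredient, decorrelation, is the main difficulty, and it has been established in several ways. In \cite{PZ} it comes from contour integral estimates for the determinantal kernel of the minor process. In \cite{BBBK} the problem is moved to Brownian last passage percolation by Baryshnikov's identity \cite{Bar}, and solved through the geometry of geodesics. Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{BCEHK} treat all Wigner matrices, using Dyson Brownian motion, eigenvector overlap bounds and Green function comparison. Bao and Xu \cite{BX} treat the Gaussian $\beta$ corner process. They restart the process at level $n$ from an independent spectrum and drive both copies by the same noise. They then show that the copies approach each other, by proving a contraction estimate at suitable steps and counting those steps with the downward transition kernel.\footnote{The bibliography of \cite{BX} also lists an energy proof of their restart estimate, which we have not seen.}

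Our argument is closest to that of \cite{BX}. We too compare two spectra at level $n$, and use rigidity to see that only the eigenvalues near the edges matter. The new point is that the two evolutions need not be followed at all. Add the $m=N-n$ new rows and columns in one step. By the Schur complement formula, the $i$th eigenvalue $a_i$ of $H_n$ enters the event $\{\Lambda_N\le x\}$ only through the matrix
\[
\frac{b_ib_i^*}{x-a_i},\qquad b_i\text{ a standard Gaussian vector in }\mathbb C^m .
\]
Here $x-a_i$ is at least of order $m/\sqrt n$. Moving $a_i$ by $n^{-1/6}$ therefore amounts to changing the variance of $b_i$ by a fraction $O(n^{1/3}/m)$. A sample of $m$ Gaussians cannot detect a relative change of variance much below $m^{-1/2}$, and $n^{1/3}/m\ll m^{-1/2}$ exactly when $m\gg n^{2/3}$.

This gives a lower bound on conditional tail probabilities, which serves both tails at once. It feeds directly into the conditional Borel--Cantelli lemma, so there is no second moment computation. The bound is weaker than the coupling in \cite{BX}, but it is all that the two theorems require.

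For the third ingredient we use the same Schur complement with $m=1$. The idea here, to bound the increments of $\Lambda_n$ from below by independent variables, is that of \cite{BCEHK} and is also used in \cite{BX}; we give a compact version in full. For the first ingredient, we derive the right tail from the classical formula for $\E\tr e^{\theta H_n}$. We quote the left tail, as is done in \cite{PZ}.

Apart from textbook facts, we thus quote three results: rigidity, the formula for $\E\tr e^{\theta H_n}$, and the left tail. Each concerns one GUE matrix and says nothing about the joint law of different minors. No result of \cite{PZ,BBBK,BCEHK,BX} is used.

\subsection*{Structure of the paper}
Section~\ref{sec:est} records the Schur complement formula and the quoted results, and states the three estimates. Theorems~\ref{thm:upper} and~\ref{thm:lower} are deduced from them in Sections~\ref{sec:upper} and~\ref{sec:lower}. The correlation estimate is proved in Section~\ref{sec:cor}, the right tail estimate in Section~\ref{sec:tail}, and the decorrelation estimate in Section~\ref{sec:decor}.

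\section{The Schur complement and decorrelation and correlation estimates}\label{sec:est}

Let $\F_n$ be the $\sigma$-field generated by $H_n$, and let $a^{(n)}\in\R^n$ list the eigenvalues of $H_n$ in decreasing order. The constant $C$ may change from line to line and may depend on fixed parameters, but not on $n$ or $N$. We write $f\asymp g$ when $f/C\le g\le Cf$.

\subsection{The Schur complement}
Let $N=n+m$. Choose an $\F_n$-measurable unitary matrix $U$ that diagonalizes $H_n$. Conjugation by $U\oplus\Id$ turns $H_N$ into $M(a^{(n)})$, where
\[
M(a)=\begin{pmatrix}\diag(a)&B\\ B^*&W\end{pmatrix},\qquad a\in\R^n .
\]
By unitary invariance of the Gaussian law, the $n\times m$ matrix $B$ has i.i.d.\ standard complex Gaussian entries, $W$ is an $m\times m$ GUE matrix, and $B$, $W$ and $\F_n$ are independent. Let $\Lambda(a)$ be the largest eigenvalue of $M(a)$. Then, given $\F_n$, the law of $\Lambda_N$ is that of $\Lambda(a)$ at $a=a^{(n)}$.

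Let $b_1^*,\dots,b_n^*$ be the rows of $B$. If $x>\max_ia_i$, then $x\Id-M(a)$ is positive semidefinite if and only if the Schur complement of its first block is. In other words,
\begin{equation}\label{eq:schur}
\Lambda(a)\le x\quad\Longleftrightarrow\quad W+\sum_{i=1}^n\frac{b_ib_i^*}{x-a_i}\preceq x\Id .
\end{equation}

\subsection{Estimates for a single matrix}
Let $\varrho_n(dx)=\frac1{2\pi}\sqrt{(4n-x^2)_+}\,dx$ be the semicircle measure of mass $n$. Define $2\sqrt n=\gamma_1>\dots>\gamma_{n+1}=-2\sqrt n$ by $\varrho_n([\gamma_i,2\sqrt n])=i-1$, and put $\hat\imath=\min(i,n+1-i)$. Call a vector $a\in\R^n$ \emph{$\eps$-rigid} if
\[
|a_i-\gamma_i|\le n^{\eps-1/6}\,\hat\imath^{\,-1/3}\qquad\text{for all }1\le i\le n .
\]
By the rigidity theorem \cite[Theorem 2.2]{EYY}, for all $\eps,D>0$ and all large $n$,
\begin{equation}\label{eq:rigid}
\Pr\bigl(a^{(n)}\text{ is not $\eps$-rigid}\bigr)\le n^{-D}.
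\end{equation}
In particular, almost surely $a^{(n)}$ is $\eps$-rigid for all large $n$.

Next, by \cite{HT} (see also \cite[Lemma 3.3.1]{AGZ}), for real $\theta$,
\begin{equation}\label{eq:HT}
\E\tr e^{\theta H_n}=e^{\theta^2/2}\sum_{k=0}^{n-1}\binom n{k+1}\frac{\theta^{2k}}{k!}.
\end{equation}
From this we will deduce the right tail.

\begin{lemma}\label{lem:tail}
For each fixed $c>0$,
\[
\Pr\bigl(\lev{n}>c(\log n)^{2/3}\bigr)=n^{-\frac43c^{3/2}+o(1)}.
\]
\end{lemma}

For the left tail, \cite[Theorems 1 and 4]{LR} give $C^{-1}e^{-Ct^3}\le\Pr(\lev{n}\le-t)\le Ce^{-t^3/C}$ for $0<t\le n^{2/3}/C$. Hence there are $0<q_1\le q_2$ such that, for each fixed $c>0$,
\begin{equation}\label{eq:left}
n^{-q_2c^3+o(1)}\le\Pr\bigl(\lev{n}\le-c(\log n)^{1/3}\bigr)\le n^{-q_1c^3+o(1)}.
\end{equation}
By \cite[Theorems 1.4 and 1.5]{BBBKtails}, $\log\Pr(\lev{n}\le-t)\sim-t^3/12$ when $n,t\to\infty$ with $t\le n^{1/10}$. So one may take $q_1=q_2=1/12$. This refinement is needed only for the last assertion of Theorem~\ref{thm:lower}.

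\subsection{Decorrelation estimate}
Conditioning on a rigid past costs at most a factor $2$ in probability and a bounded shift of the threshold.

\begin{proposition}\label{prop:decor}
Fix $0<\eps<1/30$ and $D>0$, and let $n$ be large. Suppose that $n+n^{2/3+10\eps}\le N\le2n$ and $|t|\le\log n$. Then, on the event that $a^{(n)}$ is $\eps$-rigid,
\begin{align}
\Pr\bigl(\lev{N}>t-3\mid\F_n\bigr)&\ge\tfrac12\Pr\bigl(\lev{N}>t\bigr)-n^{-D},\label{eq:decor+}\\
\Pr\bigl(\lev{N}\le t+3\mid\F_n\bigr)&\ge\tfrac12\Pr\bigl(\lev{N}\le t\bigr)-n^{-D}.\label{eq:decor-}
\end{align}
\end{proposition}

We combine this with L\'evy's conditional Borel--Cantelli lemma \cite[Theorem 12.15]{Wil}. It says that if events $\mathcal E_k$ are adapted to a filtration $(\mathcal G_k)$, and $\sum_k\Pr(\mathcal E_k\mid\mathcal G_{k-1})=\infty$ almost surely, then almost surely infinitely many $\mathcal E_k$ occur.

\subsection{Correlation estimate}
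Over short ranges, the sequence cannot drop by much.

\begin{proposition}\label{prop:cor}
Fix $0<\delta<1/3$. Almost surely, for all large $n$,
\[
\lev{N}\ge\lev{n}-1\qquad\text{whenever }n\le N\le n+n^{2/3-\delta}.
\]
\end{proposition}

\section{Proof of the upper limit, Theorem \ref{thm:upper}}\label{sec:upper}

For $\alpha>1$ put $N_k=\lceil k^\alpha\rceil$, so that $N_k/N_{k-1}\to1$ and $N_k-N_{k-1}\asymp N_k^{1-1/\alpha}$. If $\alpha<3$, then Proposition~\ref{prop:cor}, with $\delta$ small, applies to all pairs $n\le N$ in $[N_{k-1},N_k]$ once $k$ is large. If $\alpha>3$, then Proposition~\ref{prop:decor}, with $\eps$ small, applies to the pair $(n,N)=(N_{k-1},N_k)$ once $k$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c_*=(1/4)^{2/3}$, so that $\frac43c_*^{3/2}=\frac13$. For $c>0$ put $t_k=c(\log N_k)^{2/3}$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:series}
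\Pr\bigl(\lev{N_k}>t_k\bigr)=k^{-\frac43\alpha c^{3/2}+o(1)}.
\end{equation}

If $c<c_*$, choose $\alpha>3$ with $\frac43\alpha c^{3/2}<1$. Then \eqref{eq:series} is not summable. By \eqref{eq:rigid} and \eqref{eq:decor+}, almost surely, for all large $k$,
\[
\Pr\bigl(\lev{N_k}>t_k-3\mid\F_{N_{k-1}}\bigr)\ge\tfrac12\Pr\bigl(\lev{N_k}>t_k\bigr)-N_{k-1}^{-1}.
\]
The right side has infinite sum. By L\'evy's lemma, $\lev{N_k}>t_k-3$ infinitely often, so the $\limsup$ is at least $c$.

If $c>c_*$, choose $1<\alpha<3$ with $\frac43\alpha c^{3/2}>1$. Then \eqref{eq:series} is summable, so almost surely $\lev{N_k}\le t_k$ for all large $k$. For such $k$ and $N_{k-1}\le n\le N_k$, Proposition~\ref{prop:cor} gives
\[
\lev{n}\le\lev{N_k}+1\le(c+o(1))(\log n)^{2/3}.
\]
So the $\limsup$ is at most $c$. Letting $c$ tend to $c_*$ from each side finishes the proof.
\end{proof}

\section{Proof of the lower limit, Theorem \ref{thm:lower}}\label{sec:lower}

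\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We prove the theorem with $c_j=(3q_j)^{-1/3}$, where $q_1,q_2$ are as in \eqref{eq:left}. For $q_1=q_2=1/12$ this gives $c_1=c_2=4^{1/3}$. Keep $N_k=\lceil k^\alpha\rceil$, and now put $t_k=-c(\log N_k)^{1/3}$.

If $0<c<c_2$, choose $\alpha>3$ with $\alpha q_2c^3<1$. Then $\sum_k\Pr(\lev{N_k}\le t_k)=\infty$ by \eqref{eq:left}. By \eqref{eq:rigid} and \eqref{eq:decor-} with $D=1$,
\[
\sum_k\Pr\bigl(\lev{N_k}\le t_k+3\mid\F_{N_{k-1}}\bigr)=\infty\qquad\text{almost surely}.
\]
By L\'evy's lemma, the $\liminf$ is at most $-c$.

If $c>c_1$, choose $1<\alpha<3$ with $\alpha q_1c^3>1$. By \eqref{eq:left} and the Borel--Cantelli lemma, almost surely $\lev{N_k}>t_k$ for all large $k$. For such $k$ and $N_k\le N\le N_{k+1}$, Proposition~\ref{prop:cor} gives
\[
\lev{N}\ge\lev{N_k}-1\ge-c(\log N)^{1/3}-1 .
\]
So the $\liminf$ is at least $-c$. Let $c\uparrow c_2$ in the first case and $c\downarrow c_1$ in the second.
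\end{proof}

\section{Proof of the correlation estimate for $N-n\ll n^{2/3}$}\label{sec:cor}

If $\xi$ is a standard exponential variable and $s\ge0$, then $\E e^{-s(\xi-1)}=e^s/(1+s)\le e^{s^2/2}$. So for independent copies $\xi_i$, deterministic weights $r_i>0$ and $y>0$, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\Pr\Bigl(\sum_ir_i(\xi_i-1)\le-y\Bigr)\le\exp\Bigl(-\frac{y^2}{2\sum_ir_i^2}\Bigr).
\end{equation}

\subsection{One step}

\begin{lemma}\label{lem:step}
Fix $0<\eps<1/6$. There are i.i.d.\ standard exponential variables $\xi^{(n)}$ such that almost surely, for all large $n$,
\[
\Lambda_{n+1}-\Lambda_n\ge\frac{\xi^{(n)}}{\sqrt n}\bigl(1-Cn^{\eps-1/3}\bigr).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:schur} with $m=1$ and $a=a^{(n)}$. Now $W$ is a standard real Gaussian, and the $\xi_i=|b_i|^2$ are independent standard exponentials. The variable $\xi^{(n)}:=\xi_1$ is $\F_{n+1}$-measurable and independent of $\F_n$, so these variables are i.i.d. Since $\xi_1>0$, the inequality on the right of \eqref{eq:schur} fails for $x$ just above $a_1=\Lambda_n$. Hence $\Lambda_{n+1}>\Lambda_n$, and taking $x=\Lambda_{n+1}$ yields
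\begin{equation}\label{eq:secular}
\frac{\xi^{(n)}}{\Lambda_{n+1}-\Lambda_n}\le\Lambda_{n+1}-W-\sum_{i=2}^n\frac{\xi_i}{\Lambda_{n+1}-a_i}.
\end{equation}

Put $\eta=n^{\eps-1/6}$, $z=2\sqrt n+3\eta$ and $r_i=1/(z-\gamma_i)$. By \eqref{eq:rigid}, almost surely for large $n$ we have $\Lambda_{n+1}\le2\sqrt n+2\eta$ and $a_i\ge\gamma_i-\eta$ for all $i$. The sum in \eqref{eq:secular} is then at least $\sum_{i\ge2}r_i\xi_i$.

To estimate this, recall the Stieltjes transform
\[
S(z)=\int\frac{\varrho_n(dx)}{z-x}=\frac{z-\sqrt{z^2-4n}}2,
\]
and note that $z^2-4n\asymp n^{1/3+\eps}$. Each interval $[\gamma_{i+1},\gamma_i]$ has $\varrho_n$-mass one, and on it $r_{i+1}\le1/(z-x)\le r_i$. Since $r_1\le n^{1/6}$, we get
\[
\sum_{i=2}^nr_i\ge S(z)-r_1\ge\sqrt n-Cn^{1/6+\eps},
\qquad
\sum_{i=2}^nr_i^2\le-S'(z)\le Cn^{1/3}.
\]
Apply \eqref{eq:chernoff} with $y=n^{1/6+\eps}$. The bound is $\exp(-n^{2\eps}/C)$, which is summable. So almost surely, for large $n$,
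\[
\sum_{i=2}^nr_i\xi_i\ge\sqrt n-Cn^{1/6+\eps}.
\]
Also $W\ge-n^{1/6}$ for large $n$, almost surely. The right side of \eqref{eq:secular} is therefore at most $\sqrt n\,(1+Cn^{\eps-1/3})$, which proves the lemma.
\end{proof}

\subsection{Summing the steps}

\begin{proof}[Proof of Proposition~\ref{prop:cor}]
Let $N=n+m$ with $1\le m\le n^{2/3-\delta}$. By \eqref{eq:chernoff}, the inequality
\[
\sum_{j=n}^{N-1}\xi^{(j)}\ge m-n^{1/3-\delta/4}
\]
fails with probability at most $\exp(-n^{\delta/2}/2)$. This is summable over all such pairs $(n,m)$. So almost surely the inequality holds for all large $n$ and all such $m$.

Now sum Lemma~\ref{lem:step} over $n\le j<N$, with $\eps=\delta/2$. As $j/n=1+O(n^{-1/3})$, we obtain
\[
\Lambda_N-\Lambda_n\ge\frac{1-Cn^{\eps-1/3}}{\sqrt n}\bigl(m-n^{1/3-\delta/4}\bigr)\ge\frac m{\sqrt n}-Cn^{-1/6-\delta/4}.
\]
Since $m/\sqrt n\ge2\sqrt N-2\sqrt n$, it follows that $\lev{N}\ge(N/n)^{1/6}\lev{n}-Cn^{-\delta/4}$. Finally, $(N/n)^{1/6}=1+O(n^{-1/3})$, and $|\lev{n}|\le n^\eps$ for large $n$ by rigidity. Thus $\lev{N}\ge\lev{n}-o(1)$, uniformly in $m$.
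\end{proof}

\section{Sharp estimates in the right tail}\label{sec:tail}

The use of \eqref{eq:HT} to bound the top eigenvalue from above goes back to \cite{HT}. The lower bound below is the usual tilting argument of large deviation theory. Let $\nu$ be the expected counting measure of the points $n^{1/6}(a^{(n)}_i-2\sqrt n)$, $1\le i\le n$, and let $\Phi(s)=\int e^{sx}\,\nu(dx)$.

\begin{lemma}\label{lem:laplace}
For large $n$, uniformly in $1\le s\le\log n$, we have $\Phi(s)\asymp s^{-3/2}e^{s^3/12}$.
\end{lemma}

\begin{proof}
Write $\theta=sn^{1/6}=2\sqrt n\sinh\tau$, so that $\tau=\frac12sn^{-1/3}(1+O(s^2n^{-2/3}))$. Put
\[
\rho=e^{2\tau}-1,\qquad\mu=\theta^2/\rho=n(1-e^{-2\tau}).
\]
Let $X$ be binomial with parameters $n$ and $\rho/(1+\rho)$, and let $Y$ be an independent Poisson variable of mean $\mu$. Comparing term by term,
\[
\sum_{k=0}^{n-1}\binom n{k+1}\frac{\theta^{2k}}{k!}=\rho^{-1}(1+\rho)^ne^{\mu}\,\Pr(X=Y+1).
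\]
The variable $X$ has mean $\mu\asymp sn^{2/3}$ and variance at most $\mu$, so $|X-\mu|\le2\sqrt\mu$ with probability at least $3/4$. By Stirling's formula, $\Pr(Y=k)\le C\mu^{-1/2}$ for all $k$, and $\Pr(Y=k)\asymp\mu^{-1/2}$ for $|k-\mu|\le3\sqrt\mu$. Hence $\Pr(X=Y+1)\asymp\mu^{-1/2}$. By \eqref{eq:HT},
\[
\Phi(s)=e^{-2\sqrt n\,\theta}\,\E\tr e^{\theta H_n}\asymp\rho^{-1}\mu^{-1/2}\exp\bigl(n(2\tau+\sinh2\tau-4\sinh\tau)\bigr).
\]
Here $\rho^{-1}\mu^{-1/2}\asymp s^{-3/2}$, and the exponent is $\frac23n\tau^3+O(n\tau^5)=s^3/12+o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $t=c(\log n)^{2/3}$. With $s=2\sqrt t$, Lemma~\ref{lem:laplace} gives the upper bound
\[
\Pr(\lev{n}>t)\le\nu((t,\infty))\le e^{-st}\Phi(s)\le Ce^{-\frac43t^{3/2}}.
\]

For the lower bound, fix $0<\kappa<1/4$. Define $s$ by $t=(1-4\kappa)s^2/4$, and put $t'=(1+4\kappa)s^2/4$. Then
\[
\int_{x\le t}e^{sx}\,\nu(dx)\le e^{\kappa st}\,\Phi((1-\kappa)s),
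\qquad
\int_{x>t'}e^{sx}\,\nu(dx)\le e^{-\kappa st'}\Phi((1+\kappa)s).
\]
By Lemma~\ref{lem:laplace}, both right sides are at most $C\Phi(s)\exp\bigl(-(\frac34\kappa^2-\frac1{12}\kappa^3)s^3\bigr)$, which is $o(\Phi(s))$. So $(t,t']$ carries at least half of the integral $\Phi(s)$, and
\[
\nu((t,\infty))\ge\tfrac12e^{-st'}\Phi(s)=\exp\bigl(-(\tfrac16+\kappa+o(1))s^3\bigr).
\]
As $s^3=8(1-4\kappa)^{-3/2}t^{3/2}$ and $\kappa$ is arbitrary, $\nu((t,\infty))\ge n^{-\frac43c^{3/2}+o(1)}$.

It remains to pass from the expected count to the probability. Since $\varrho_n([2\sqrt n-n^{\eps-1/6},2\sqrt n])\le n^{3\eps/2}$, an $\eps$-rigid vector has at most $2n^{3\eps/2}$ coordinates above $2\sqrt n$. By \eqref{eq:rigid},
\[
\nu((t,\infty))\le2n^{3\eps/2}\Pr(\lev{n}>t)+n^{1-D}.
\]
Taking $D$ large and $\eps$ small completes the proof.
\end{proof}

\section{Proof of the decorrelation estimate for $N-n\gg n^{2/3}$}\label{sec:decor}

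\begin{proof}[Proof of Proposition~\ref{prop:decor}]
Put $m=N-n$ and $x_s=2\sqrt N+sN^{-1/6}$. We claim that for any two deterministic $\eps$-rigid vectors $a$ and $a'$,
\begin{equation}\label{eq:claim}
\begin{aligned}
\Pr\bigl(\Lambda(a')>x_t\bigr)&\le2\Pr\bigl(\Lambda(a)>x_{t-3}\bigr)+n^{-D},\\
\Pr\bigl(\Lambda(a')\le x_t\bigr)&\le2\Pr\bigl(\Lambda(a)\le x_{t+3}\bigr)+n^{-D}.
\end{aligned}
\end{equation}
Granting this, integrate over $a'$ against the law of $a^{(n)}$. By \eqref{eq:rigid}, the non-rigid $a'$ contribute at most $n^{-D}$. Setting $a=a^{(n)}$ then gives \eqref{eq:decor+} and \eqref{eq:decor-}. To prove \eqref{eq:claim}, we pass from $a'$ to $a$ in two steps.

\smallskip
\noindent\emph{Coordinates away from the edges.}
Let $I=\{i:\hat\imath\le n^{3\eps}\}$, so that $|I|\le2n^{3\eps}$. Let $a''$ agree with $a'$ on $I$ and with $a$ off $I$. For $i\notin I$, rigidity gives $|a_i-a_i'|\le2n^{-1/6}\le3N^{-1/6}$. Therefore
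\begin{equation}\label{eq:weyl}
|\Lambda(a')-\Lambda(a'')|\le\|M(a')-M(a'')\|_{\mathrm{op}}\le3N^{-1/6}.
\end{equation}

\smallskip
\noindent\emph{Coordinates near the edges.}
Let $x$ be either $x_{t-3}$ or $x_{t+3}$. We have $2\sqrt N-2\sqrt n\ge\frac45m/\sqrt n$ and $m/\sqrt n\ge n^{1/6}$, while all coordinates of $a$ and $a''$ are at most $2\sqrt n+n^{\eps-1/6}$. So for large $n$, $x$ exceeds all these coordinates by at least $m/(2\sqrt n)$. Define
\[
\sigma_i=\frac{x-a_i}{x-a_i''}.
\]
Then $\sigma_i=1$ for $i\notin I$. For $i\in I$, using $\sqrt m\ge n^{1/3+5\eps}$,
\begin{equation}\label{eq:sigma}
|\sigma_i-1|\le\frac{2n^{\eps-1/6}}{m/(2\sqrt n)}\le\frac{4n^{-4\eps}}{\sqrt m}.
\end{equation}
In \eqref{eq:schur}, replacing $a$ by $a''$ has the same effect as replacing each $b_i$ by $\sqrt{\sigma_i}\,b_i$. Let $\Q$ be the law of $(B,W)$ after this rescaling, and write $\Pr$ for the original law. Then
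\begin{equation}\label{eq:swap}
\Pr\bigl(\Lambda(a'')\le x\bigr)=\Q\bigl(\Lambda(a)\le x\bigr),
\qquad
\Pr\bigl(\Lambda(a'')>x\bigr)=\Q\bigl(\Lambda(a)>x\bigr).
\end{equation}

Put $\Gamma_i=|b_i|^2/\sigma_i$. The ratio of the two Gaussian densities satisfies
\[
\log\frac{d\Q}{d\Pr}=\sum_{i\in I}\Bigl[(\sigma_i-1)(\Gamma_i-m)+m(\sigma_i-1-\log\sigma_i)\Bigr].
\]
Under $\Q$, each $\Gamma_i$ is a sum of $m$ independent standard exponentials. By Bernstein's inequality, $|\Gamma_i-m|\le\sqrt m\log n$ for all $i\in I$, outside an event of $\Q$-probability at most $2ne^{-(\log n)^2/C}\le n^{-D}$. When these bounds hold, \eqref{eq:sigma} and the inequality $u-\log(1+u)\le u^2$ for $|u|\le\frac12$ give
\[
\log\frac{d\Q}{d\Pr}\le2n^{3\eps}\bigl(4n^{-4\eps}\log n+16n^{-8\eps}\bigr)\le\log2
\]
for large $n$. Consequently, for every event $\mathcal E$,
\begin{equation}\label{eq:density}
\Q(\mathcal E)\le2\Pr(\mathcal E)+n^{-D}.
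\end{equation}

By \eqref{eq:weyl}, $\Lambda(a')>x_t$ implies $\Lambda(a'')>x_{t-3}$, and $\Lambda(a')\le x_t$ implies $\Lambda(a'')\le x_{t+3}$. Applying \eqref{eq:swap} and then \eqref{eq:density} proves \eqref{eq:claim}.
\end{proof}

\end{document}
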